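\documentclass[leqno,12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\pa}[1]{\overleftarrow{#1}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\bigskip}

\begin{document}

\centerline{\Large\bf A short proof of the speed criterion for random walks}
\bigskip
\centerline{\Large\bf in random environment on a Galton--Watson tree}
\bigskip\bigskip\bigskip

{\leftskip=2truecm \rightskip=2truecm \small

\noindent{\slshape\bfseries Summary.} Aid\'ekon showed that a transient random
walk in random environment on a Galton--Watson tree without leaves has positive
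speed if an explicit parameter $\Lambda$ exceeds $1$, has zero speed if
$\Lambda<1$, and is at distance $n^{\Lambda+o(1)}$ at time $n$ if $\Lambda\le 1$.
We give a short proof of these results. The number of crossings of an edge is
controlled by two independent escape probabilities, one on each side of the edge,
and each of them satisfies a one-step moment inequality. The proof also shows
that the speed is zero when $\Lambda=1$, and it gives the positive speed of the
linearly edge reinforced random walk on all regular trees at once.

}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

\subsection{Random walk in random environment}

Let $V=(A_1,\dots,A_\nu)$ be a vector of positive random variables, of random
length $\nu\ge1$. Write $q_k:=\PP(\nu=k)$, and suppose that $q_1<1$ and
$m:=\EE[\nu]<\infty$. Given $\nu$, each $A_i$ has the law of a fixed random
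variable $A$. The $A_i$ need not be independent.

To every finite word $x$ of positive integers we attach an independent copy
$V(x)=(A(x_1),\dots,A(x_{\nu(x)}))$ of $V$, where $x_i$ is the word $x$ followed
by $i$. Starting from the empty word $e$, and declaring $x_1,\dots,x_{\nu(x)}$ to
be the children of $x$, we get a marked Galton--Watson tree $\T$. We write $|x|$
for the generation of $x$, $\pa x$ for its parent, and $y\ge x$ if $y$ lies in
the subtree rooted at $x$. The root receives an extra parent $\pa e$, of
generation $-1$. The walk $(X_n)$ is the Markov chain with transition
probabilities $\omega(\pa e,e)=1$ and
\[
\omega(x,x_i)=\frac{A(x_i)}{1+\sum_{j}A(x_j)},\qquad
\omega(x,\pa x)=\frac{1}{1+\sum_{j}A(x_j)},\qquad x\in\T .
\]

\noindent{\bf Theorem A (Lyons and Pemantle \cite{LP}).} {\it If
$\inf_{t\in[0,1]}\EE[A^t]>1/m$, the walk is almost surely transient.}

\bigskip

A transient walk has a deterministic speed $v:=\lim |X_n|/n$. This goes back to
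Lyons, Pemantle and Peres \cite{LPP} and Gross \cite{Gr}, and is reproved in
Section~\ref{s:reg}. When $A$ is constant, $v>0$ by \cite{LPP}. On $\mathbb Z$,
by contrast, a random environment can make the speed vanish (Solomon \cite{So})
and the displacement a fractional power of time (Kesten, Kozlov and Spitzer
\cite{KKS}). Aid\'ekon \cite{A08} determined when this happens on $\T$, under the
assumption that
\begin{equation}\label{bdd}
1/\alpha\le A\le\alpha\quad\text{almost surely, for some constant }\alpha\ge1 .
\end{equation}
The relevant parameter is
\begin{equation}\label{Lambda}
\Lambda:=\mathrm{Leb}\{t\in\mathbb R: f(t)\le1\},\qquad\text{where}\quad
f(t):=\EE\big[A_1^t\ind_{\{\nu=1\}}\big]=q_1\EE[A^t].
\end{equation}
If $q_1=0$, then $f\equiv 0$ and $\Lambda=\infty$.

\begin{theorem}\label{t:speed}
Assume \eqref{bdd} and $\inf_{[0,1]}\EE[A^t]>1/m$.

{\rm (a)} If $\Lambda\le1$, then $v=0$.

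{\rm (b)} If $\Lambda>1$, then $v>0$.
\end{theorem}

\begin{theorem}\label{t:exp}
Assume \eqref{bdd}, $\inf_{[0,1]}\EE[A^t]>1/m$ and $\Lambda\le1$. Then
\[
\lim_{n\to\infty}\frac{\ln|X_n|}{\ln n}=\Lambda\qquad\text{almost surely.}
\]
\end{theorem}

These are Theorems 1.1 and 1.3 of \cite{A08}, except that Theorem 1.1 there
leaves out the case $\Lambda=1$. We do not know of an earlier proof of that case.
Our main purpose is to give a simpler proof of the rest.

The proof in \cite{A08} groups the generations into blocks, isolates the thin
parts of the tree, and compares the walk in each thin part with a
one-dimensional walk. The latter is analysed by Cram\'er's theorem, and $\Lambda$
appears as the value of a variational problem. The same scheme is used by
Aid\'ekon \cite{A10} for the tail of the regeneration time, and by Chen and Zeng
\cite{CZ} for the vertex reinforced jump process.

None of these steps is needed here. Let $\beta$ and $\gamma$ be the
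probabilities of never crossing a given edge again, starting from the child and
from the parent respectively. Once the edge is reached, the number of passages
from parent to child is geometric, with mean at most $1/\max(\beta,\gamma)$. For
$\lambda=s+u$ we have
\[
\max(\beta,\gamma)^{-\lambda}\le\beta^{-s}\,\gamma^{-u},
\]
and the two factors on the right are independent. A one-step recursion bounds
the first factor if $f(-s)<1$, and another bounds the second if $f(u)<1$. Such
$s$ and $u$ exist when $\lambda<\Lambda$, which explains why $\Lambda$ is the
length of an interval. For the opposite bound, one exponential change of measure
produces a trap.

Several ingredients are borrowed, and we reprove all of them. The regeneration
structure is that of \cite{LPP,Gr}. From \cite{A08} we take the bound
\eqref{visited} on the number of visited vertices, the recursion for $\beta$, the
use of Fatou's lemma, and the idea of trapping the walk in a valley along a
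non-branching path. Ben Arous and Fribergh \cite[Section 3.4]{BF} give a
heuristic account of the cost of the two slopes of this valley. Our change of
measure is the classical one from the Cram\'er--Lundberg ruin estimate, and
\eqref{drift} is a drift inequality of Foster--Lyapunov type. Counting edge
crossings is a method of \cite{KKS}, used on trees in \cite{AdR}. The two sides
of an edge also appear in the speed formulas of Aid\'ekon \cite{A14} and of Qian
and Xiao \cite{QX}. These rest on path reversal, for constant and for Dirichlet
environments respectively.

\subsection{Linearly edge reinforced random walk}

Our moment bound does not use \eqref{bdd}, so it also yields the two remaining
theorems of \cite{A08}. In the linearly edge reinforced random walk (LERRW),
every edge has initial weight $1$. The walk leaves its position along an edge
chosen proportionally to its weight, and this weight then grows by $1$.

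\begin{theorem}\label{t:errw}
For every $b\ge2$, the LERRW on the $b$-ary tree has positive speed.
\end{theorem}

\begin{theorem}\label{t:reg}
Suppose that $\nu=b\ge2$ is constant, that $\inf_{[0,1]}\EE[A^t]>1/b$ and that
$\EE[(A_1+\dots+A_b)^{-1}]<\infty$. Then $v>0$, whether or not \eqref{bdd} holds.
\end{theorem}

Theorem \ref{t:errw} was first proved by Collevecchio \cite{Co} for $b\ge70$. In
\cite{A08} the case $b=2$ needs a separate argument. A sharp criterion for
general Dirichlet environments is given in \cite{QX}.

\bigskip

Section \ref{s:reg} sets up regeneration times, and Section \ref{s:upper} gives
the upper bound in Theorem \ref{t:exp}. The two moment estimates are in Section
\ref{s:tech}, and they are combined in Section \ref{s:lower} to give the lower
bound. Theorem \ref{t:speed} follows in Section \ref{s:speed}, and Theorems
\ref{t:errw} and \ref{t:reg} in Section \ref{s:errw}.

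\section{Basic facts about regeneration times}\label{s:reg}

From now on the walk is assumed to be almost surely transient. We write $\PP$ and
$\EE$ for the law and expectation of the marked tree, $P^x_\omega$ for the law of
the walk started at $x$ in a given marked tree, and
$\Q(\cdot):=\EE[P^e_\omega(\cdot)]$. Let $T_x$ and $\tau_n$ be the hitting times
of the vertex $x$ and of generation $n$. The event $\{T_x<T_y\}$ includes the
requirement that $T_x<\infty$. Set
\[
\beta(x):=P^x_\omega(T_{\pa x}=\infty),\qquad \theta:=\EE[\beta(e)].
\]
By transience, $\tau_n<\infty$ and $\beta(x)>0$ almost surely. In particular,
$\theta>0$.

Call $n\ge0$ a \emph{cut level} if the event
$\mathcal C_n:=\{|X_k|\ge n\text{ for all }k\ge\tau_n\}$ occurs. Let
$\ell_0<\ell_1<\cdots$ be the cut levels, let $\Gamma_j:=\tau_{\ell_j}$, and let
$\SSS:=\Q(\,\cdot\mid\mathcal C_0)$. Under $\SSS$ we have $\ell_0=\Gamma_0=0$.

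\begin{lemma}\label{l:reg}
There are almost surely infinitely many cut levels. Under $\Q$ and under $\SSS$,
the pairs $(\ell_j-\ell_{j-1},\Gamma_j-\Gamma_{j-1})$, $j\ge1$, are i.i.d., with
the law of $(\ell_1,\Gamma_1)$ under $\SSS$. Moreover, $E_\SSS[\ell_1]=1/\theta$.
\end{lemma}

\pf Let $\mathcal F_n$ be generated by the path up to time $\tau_n$. This path
does not involve the vectors $V(y)$, $y\ge X_{\tau_n}$. Hence
$\Q(\mathcal C_n\mid\mathcal F_n)=\theta$, and given $\mathcal F_n$ and
$\mathcal C_n$, the path after $\tau_n$, read in the subtree rooted at
$X_{\tau_n}$, has law $\SSS$.

For $n\ge k$ we get $\Q(\bigcup_{i\ge k}\mathcal C_i\mid\mathcal F_n)\ge\theta$.
By L\'evy's zero--one law, $\bigcup_{i\ge k}\mathcal C_i$ is almost sure for
every $k$. This is the first claim.

On $\mathcal C_n$, the path up to $\tau_n$ determines which of the levels below
$n$ are cut levels. So $\{\ell_j=n\}$ is the intersection of $\mathcal C_n$ with
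an event of $\mathcal F_n$. Therefore the path after $\Gamma_j$ has law $\SSS$
and is independent of $(\ell_i,\Gamma_i)_{i\le j}$. This gives the second claim.

Finally, the proportion of cut levels in $\{0,\dots,n-1\}$ has mean $\theta$, and
it converges almost surely to $1/E_\SSS[\ell_1]$ by the law of large numbers.
Bounded convergence gives the last claim. \epf

Thus $\ell_j\sim j/\theta$ almost surely. By the definition of cut levels,
\begin{equation}\label{sandwich}
\ell_j\le|X_n|<\ell_{j+1}\qquad\text{whenever }\Gamma_j\le n<\Gamma_{j+1}.
\end{equation}
The law of large numbers for $\Gamma_j$ now shows that, almost surely,
\begin{equation}\label{speed}
\lim_{n\to\infty}\frac{|X_n|}{n}=v=\frac{1}{\theta\,E_\SSS[\Gamma_1]},
\qquad\text{with }1/\infty:=0 .
\end{equation}

\section{Proof of Theorem \ref{t:exp}: upper bound}\label{s:upper}

\begin{proposition}\label{p:tail}
Assume \eqref{bdd} and $\Lambda<\infty$. There is $c>0$ such that
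$\SSS(\Gamma_1>a)\ge c\,a^{-\Lambda}$ for all $a\ge1$.
\end{proposition}

Since $\Gamma_1$ is an integer, it is enough to treat integers $a=n$. We first
show that long excursions are not too rare.

\begin{lemma}\label{l:trap}
Under the same assumptions, there is $c'>0$ such that
$\Q(n<T_{\pa e}<\infty)\ge c'n^{-\Lambda}$ for all integers $n\ge1$.
\end{lemma}

\pf Let $z_{-1}:=\pa e$, $z_0:=e$, and let $z_{k+1}$ be the first child of $z_k$.
Put $w_0:=1$, $w_k:=A(z_1)\cdots A(z_k)$, and
\[
\sigma:=\inf\{k:w_k\ge4n\},\qquad \sigma':=\inf\{k>\sigma:w_k\le1\},\qquad
R:=\sum_{k=0}^{\sigma}\frac1{w_k}.
\]
Let $B$ be the event that $\sigma'<\infty$ and $\nu(z_k)=1$ for $0\le k<\sigma'$.

\medskip
\emph{The walk in the trap.} On $B$, until it hits $z_{-1}$ or $z_{\sigma'}$, the
walk is the network walk on the path $z_{-1},\dots,z_{\sigma'}$ in which the edge
$(z_{k-1},z_k)$ has conductance $w_k$. Let
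$R':=\sum_{\sigma<k\le\sigma'}1/w_k$ and $\pi:=w_\sigma+w_{\sigma+1}$. Then
$R\ge1$, $R'\ge1$ and $\pi\ge4n$. By the gambler's ruin formula, the walk from
$e$ reaches $z_\sigma$ before $z_{-1}$ with probability $1/R$. By the same
formula, an excursion from $z_\sigma$ hits $z_{-1}$ with probability
$p=1/(\pi R)$, and hits $z_{\sigma'}$ with probability $p'=1/(\pi R')$. We have
$p+p'\le1/(2n)$ and $p/(p+p')=R'/(R+R')\ge1/(2R)$.

Suppose that the walk reaches $z_\sigma$, makes $n$ excursions which hit neither
end of the path, and then hits $z_{-1}$ before $z_{\sigma'}$. Then
$n<T_{\pa e}<\infty$. So, on $B$,
\begin{equation}\label{quenched}
P^e_\omega(n<T_{\pa e}<\infty)\ge\frac1R\,(1-p-p')^n\,\frac{p}{p+p'}
\ge\frac1{4R^2}.
\end{equation}

\emph{The cost of the trap.} The function $f$ is smooth and convex, and
$f(0)=q_1<1$. As $\Lambda<\infty$, we have $\{f\le1\}=[t_-,t_+]$ with
\[
t_-<0<t_+,\qquad t_+-t_-=\Lambda,\qquad f(t_\pm)=1,\qquad f'(t_-)<0<f'(t_+).
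\]
Let $\mu(dy):=\PP(A_1\in dy,\ \nu=1)$. Then $\mu_\pm(dy):=y^{t_\pm}\mu(dy)$ are
probability measures, and $\ln y$ has mean $f'(t_\pm)$ under $\mu_\pm$. Let
$\PP^*$ be the law under which the marks $A(z_k)$ are drawn successively, from
$\mu_+$ up to and including the index $\sigma$, and from $\mu_-$ afterwards. By
the law of large numbers, $\sigma'<\infty$ $\PP^*$-almost surely.

Under $\PP$, on the event $\{\nu(z_0)=\dots=\nu(z_{k-1})=1\}$, the marks
$A(z_1),\dots,A(z_k)$ have the defective law $\mu^{\otimes k}$. Summing over the
values of $\sigma$ and $\sigma'$, we obtain
\[
\EE\big[\ind_B R^{-2}\big]
=\EE^*\Big[w_\sigma^{-t_+}\,(w_\sigma/w_{\sigma'})^{t_-}\,R^{-2}\Big]
\ge(4\alpha^2n)^{-\Lambda}\,\EE^*[R^{-2}],
\]
because \eqref{bdd} gives $w_\sigma\le4\alpha n$ and $w_{\sigma'}\ge1/\alpha$.
Under $\PP^*$, the variable $R$ is stochastically smaller than
$R_\infty:=\sum_{k\ge0}(Y_1\cdots Y_k)^{-1}$, where the $Y_i$ are i.i.d.\ with
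law $\mu_+$. This series does not depend on $n$, and it converges almost surely
since $f'(t_+)>0$. Hence $\EE^*[R^{-2}]\ge E[R_\infty^{-2}]>0$, and the lemma
follows from \eqref{quenched}. \epf

\noindent{\it Proof of Proposition \ref{p:tail}.} Suppose that $\nu(e)\ge2$, that
the walk steps to $e_1$ and first returns to $e$ after more than $n$ further
steps, and that it then steps to $e_2$ and never visits $e$ again. Then
$\mathcal C_0$ occurs. Also $\Gamma_1>n$, since the walk does not visit $e$ after
time $\Gamma_1$. The vector $V(e)$ and the subtrees rooted at $e_1$ and $e_2$ are
independent, so
\[
\theta\,\SSS(\Gamma_1>n)\ge
\EE\big[\ind_{\{\nu(e)\ge2\}}\,\omega(e,e_1)\,\omega(e,e_2)\big]\;
\Q(n<T_{\pa e}<\infty)\;\theta .
\]
The expectation is positive because $q_1<1$, and Lemma \ref{l:trap} applies. \epf

\noindent{\it Proof of Theorem \ref{t:exp}: upper bound.} Let $\lambda>\Lambda$.
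By Lemma \ref{l:reg} and Proposition \ref{p:tail},
\[
\Q(\Gamma_j\le j^{1/\lambda})\le\SSS(\Gamma_1\le j^{1/\lambda})^j
\le\exp(-c\,j^{1-\Lambda/\lambda}),
\]
which is summable in $j$. So $\Gamma_j>j^{1/\lambda}$ for all large $j$, almost
surely. By \eqref{sandwich}, $|X_n|=O(n^\lambda)$. Letting $\lambda$ decrease to
$\Lambda$ gives $\limsup\ln|X_n|/\ln n\le\Lambda$. \epf

\section{Two moment estimates}\label{s:tech}

Assumption \eqref{bdd} is not used in this section. For $x\in\T$, define
\[
h(x):=P^e_\omega(T_x<T_{\pa e}),\qquad
\gamma(x):=1-P^{\pa x}_\omega(T_x<T_{\pa e}),\qquad
D_i(x):=\sum_{j\ne i}A(x_j)\beta(x_j).
\]
Thus $h(e)=\gamma(e)=1$. Also $\gamma(x)>0$, since the walk from $\pa x$ can go
straight to $\pa e$. We use two facts repeatedly.
\begin{itemize}
\item The event $\{x\in\T\}$ and the variables $h(x)$ and $\gamma(x)$ do not
involve the vectors $V(y)$, $y\ge x$. The variables $\beta(x)$, $A(x_i)$ and
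$D_i(x)$ involve only these vectors. So the two families are independent.
\item $D_i(x)=0$ if $\nu(x)=1$, and $D_i(x)>0$ almost surely if $\nu(x)\ge2$.
\end{itemize}

The events $\{T_x<T_{\pa e},\ X_k\ne\pa x\text{ for all }k\ge T_x\}$, $|x|=n$,
are disjoint, so $\sum_{|x|=n}h(x)\beta(x)\le1$. By independence,
\begin{equation}\label{visited}
\EE\Big[\sum_{|x|=n}h(x)\Big]\le\frac1\theta .
\end{equation}

Both estimates rest on the following remark. Let $r>0$ and
$\varphi:(0,1]\to[0,\infty)$. Suppose that $g^r\varphi(g)$ is bounded, and has a
limit smaller than $1$ as $g\downarrow0$. Then there are $\rho\in(0,1)$ and
$C<\infty$ such that
\begin{equation}\label{drift}
\varphi(g)\le\rho\,g^{-r}+C\qquad\text{for all }g\in(0,1].
\end{equation}
Indeed, $\varphi(g)\le\rho g^{-r}$ on some interval $(0,g_0)$, and $\varphi$ is
bounded on $[g_0,1]$.

\begin{lemma}\label{l:beta}
Let $s\in(0,1]$ satisfy
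\begin{equation}\label{Hs}
\EE\big[(\max\nolimits_{i\le\nu}A_i)^{-s}\big]<\infty\qquad\text{and}\qquad
f(-s)<1 .
\end{equation}
Then $\EE[\beta(e)^{-s}]<\infty$.
\end{lemma}

\pf Let $\beta_n(x)$ be the probability that the walk from $x$ reaches generation
$|x|+n$ before $\pa x$. Then $\beta_0=1$ and $\beta_n\downarrow\beta$. Let $I$ be
the first index which maximises $A(e_i)$. Conditioning on the first step gives
\[
\frac1{\beta_{n+1}(e)}=1+\frac1{\sum_iA(e_i)\beta_n(e_i)}
\le1+\frac1{A(e_I)\beta_n(e_I)+D_I(e)} .
\]
The variable $\beta_n(e_I)$ has the law of $\beta_n(e)$ and is independent of
$(A(e_I),D_I(e))$. Since $s\le1$, it follows that
\[
\EE[\beta_{n+1}(e)^{-s}]\le1+\EE[\varphi(\beta_n(e))],\qquad\text{where}\quad
\varphi(g):=\EE\big[(A(e_I)\,g+D_I(e))^{-s}\big].
\]
Now $g^s\varphi(g)=\EE[(A(e_I)+D_I(e)/g)^{-s}]$. The integrand is at most
$A(e_I)^{-s}$, and it tends to $A(e_1)^{-s}\ind_{\{\nu(e)=1\}}$ as
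$g\downarrow0$. By dominated convergence, $g^s\varphi(g)$ is bounded and tends to
$f(-s)<1$. So \eqref{drift} gives
\[
\EE[\beta_{n+1}(e)^{-s}]\le\rho\,\EE[\beta_n(e)^{-s}]+C+1 .
\]
Hence $\EE[\beta_n(e)^{-s}]$ is bounded in $n$, and we conclude by monotone
convergence. \epf

\begin{lemma}\label{l:gamma}
Let $u\in[0,1]$ satisfy
\begin{equation}\label{Hu}
\EE[A^u]<\infty\qquad\text{and}\qquad f(u)<1 .
\end{equation}
Then $F_n:=\EE\big[\sum_{|x|=n}h(x)\gamma(x)^{-u}\big]$ is bounded in $n$.
\end{lemma}

\pf The case $u=0$ is \eqref{visited}, so let $u>0$. Fix a child $x_i$ of $x$,
and kill the walk at $\pa e$. At each visit to $x$, the walk does one of three
things. It steps to $x_i$, or it steps elsewhere and never comes back to $x$, or
it steps elsewhere and comes back. The probabilities of the first two outcomes
are in the ratio $A(x_i):\gamma(x)+D_i(x)$. Therefore
\[
\frac{1-\gamma(x_i)}{\gamma(x_i)}=\frac{A(x_i)}{\gamma(x)+D_i(x)},
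\qquad\text{and}\qquad h(x_i)=h(x)\,(1-\gamma(x_i)).
\]
Since $1-\gamma(x_i)\le(1-\gamma(x_i))^u$, we get
\[
h(x_i)\,\gamma(x_i)^{-u}\le h(x)\Big(\frac{A(x_i)}{\gamma(x)+D_i(x)}\Big)^{u}.
\]
Sum over $i$ and over $|x|=n$. By independence,
\[
F_{n+1}\le\EE\Big[\sum_{|x|=n}h(x)\,\varphi(\gamma(x))\Big],\qquad
\text{where}\quad
\varphi(g):=\EE\Big[\sum_{i\le\nu(e)}\Big(\frac{A(e_i)}{g+D_i(e)}\Big)^{u}\Big].
\]
Now $g^u\varphi(g)=\EE[\sum_iA(e_i)^u(1+D_i(e)/g)^{-u}]$. The integrand is at
most $\sum_iA(e_i)^u$, whose mean is $m\EE[A^u]<\infty$, and it tends to
$A(e_1)^u\ind_{\{\nu(e)=1\}}$ as $g\downarrow0$. So $g^u\varphi(g)$ is bounded
and tends to $f(u)<1$. By \eqref{drift} and \eqref{visited},
\[
F_{n+1}\le\rho F_n+C/\theta .
\]
As $F_0=1$, the sequence is bounded. \epf

\section{Proof of Theorem \ref{t:exp}: lower bound}\label{s:lower}

The next proposition does not require \eqref{bdd} either.

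\begin{proposition}\label{p:moment}
Let $s>0$ and $u\ge0$ satisfy \eqref{Hs}, \eqref{Hu} and $\lambda:=s+u\le1$. Then
$E_\SSS[\Gamma_1^\lambda]<\infty$.
\end{proposition}

\pf For $|x|\ge1$, let $K(x)$ be the number of steps from $\pa x$ to $x$ made
before time $T_{\pa e}$. Under $P^e_\omega$, there is at least one such step with
probability $h(x)$. Each of them is followed by another one with probability
$(1-\beta(x))(1-\gamma(x))$, which is at most $1-\max(\beta(x),\gamma(x))$. So,
given $K(x)\ge1$, the variable $K(x)$ is geometric with mean at most
$1/\max(\beta(x),\gamma(x))$. By Jensen's inequality,
\[
E^e_\omega[K(x)^\lambda]\le h(x)\max(\beta(x),\gamma(x))^{-\lambda}
\le h(x)\,\gamma(x)^{-u}\,\beta(x)^{-s}.
\]
By independence and Lemmas \ref{l:beta} and \ref{l:gamma}, there is $M<\infty$
such that
\begin{equation}\label{level}
E_\Q\Big[\sum_{|x|=n}K(x)^\lambda\Big]\le F_n\,\EE[\beta(e)^{-s}]\le M
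\qquad\text{for all }n\ge1 .
\end{equation}

Under $\SSS$ we have $T_{\pa e}=\infty$, so the edge $(\pa x,x)$ is crossed at
most $2K(x)$ times. Between times $\Gamma_{j-1}$ and $\Gamma_j$, the walk uses
only such edges with $\ell_{j-1}<|x|\le\ell_j$. Since $y\mapsto y^\lambda$ is
subadditive,
\[
\frac1n\sum_{j\ge1:\ \ell_j\le n}(\Gamma_j-\Gamma_{j-1})^\lambda
\le\frac2n\sum_{1\le|x|\le n}K(x)^\lambda .
\]
By Lemma \ref{l:reg} and the law of large numbers, the left side tends
$\SSS$-almost surely to $\theta E_\SSS[\Gamma_1^\lambda]\in(0,\infty]$. By
\eqref{level}, the right side has $\SSS$-expectation at most $2M/\theta$. Fatou's
lemma shows that the limit is finite. \epf

Now assume \eqref{bdd}. Then $f$ is finite and convex with $f(0)<1$, so $\{f<1\}$
is an open interval of length $\Lambda$ which contains $0$. If
$0<\lambda<\Lambda$, this interval contains some $[-s,u]$ with $s,u>0$ and
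$s+u=\lambda$. The integrability conditions in \eqref{Hs} and \eqref{Hu} follow
from \eqref{bdd}. Hence
\begin{equation}\label{moment}
E_\SSS[\Gamma_1^\lambda]<\infty\qquad
\text{for every }\lambda\in(0,1]\text{ with }\lambda<\Lambda .
\end{equation}

\noindent{\it Proof of Theorem \ref{t:exp}: lower bound.} Let
$0<\lambda<\Lambda\le1$. By \eqref{moment} and the law of large numbers, almost
surely
\[
\Gamma_j^\lambda\le\Gamma_0^\lambda+\sum_{i=1}^j(\Gamma_i-\Gamma_{i-1})^\lambda
=O(j).
\]
By \eqref{sandwich}, $\liminf|X_n|/n^\lambda>0$. Letting $\lambda$ increase to
$\Lambda$ gives $\liminf\ln|X_n|/\ln n\ge\Lambda$. \epf

\section{Proof of Theorem \ref{t:speed}}\label{s:speed}

If $\Lambda\le1$, Proposition \ref{p:tail} gives
$E_\SSS[\Gamma_1]\ge c\sum_{n\ge1}n^{-\Lambda}=\infty$. If $\Lambda>1$, then
\eqref{moment} with $\lambda=1$ gives $E_\SSS[\Gamma_1]<\infty$. In both cases
the theorem follows from \eqref{speed}. \epf

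\section{Proof of Theorems \ref{t:errw} and \ref{t:reg}}\label{s:errw}

On a $b$-ary tree $f\equiv0$. By Proposition \ref{p:moment} and \eqref{speed}, a
transient walk therefore has positive speed as soon as, for some $s\in(0,1]$,
\begin{equation}\label{regular}
\EE\big[(A_1+\dots+A_b)^{-s}\big]<\infty\qquad\text{and}\qquad
\EE[A^{1-s}]<\infty .
\end{equation}
Here we used that $\max_iA_i\ge(A_1+\dots+A_b)/b$. Theorem \ref{t:reg} is the
case $s=1$.

For Theorem \ref{t:errw} we use two results of Pemantle \cite{Pe}. First, the
LERRW is transient for $b\ge2$. Second, it has the law of a random walk in random
environment whose transition vectors are independent and Dirichlet distributed,
with parameter $1$ for the parent (if there is one) and $1/2$ for each child.

Take $A_i=G_i/G_0$, where $G_0,\dots,G_b$ are independent gamma variables, $G_0$
with shape $1$ and the others with shape $1/2$. The LERRW is then obtained from
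our walk by erasing its finitely many excursions to $\pa e$, so the two have the
same speed. Both $G_0$ and $G_1+G_2$ are standard exponential variables, and so
have finite moments of orders $1/2$ and $-1/2$. Consequently,
\[
\EE\big[(A_1+\dots+A_b)^{-1/2}\big]\le\EE[G_0^{1/2}]\,\EE[(G_1+G_2)^{-1/2}]<\infty
\]
and $\EE[A^{1/2}]=\EE[G_1^{1/2}]\,\EE[G_0^{-1/2}]<\infty$. This is
\eqref{regular} with $s=1/2$. \epf

\end{document}
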